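\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\A}{\mathbb A}

\begin{document}
\title{Invariant trilinear forms \\ on Speh representations of $GL(2m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorems of Prasad, Loke and Harris-Kudla on trilinear forms for $GL(2)$ are extended to the Speh representations of $GL(2m)$, a class which contains the unitary degenerate principal series on $Gr(m,2m)$. Over any local field of characteristic $0$, three Speh representations attached to tempered representations of $GL(2)$, with central characters of product $1$, carry at most one invariant trilinear form. It exists if and only if $\epsilon^m=1$, where $\epsilon$ is the triple product root number. Over a number field, the triple period is expressed by special values of the triple product $L$-function. For even $m$ it is never identically zero.
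\bigskip

\centerline{\bf R\'esum\'e}
\smallskip

On \'etend aux repr\'esentations de Speh de $GL(2m)$ les th\'eor\`emes de Prasad, Loke et Harris-Kudla sur les formes trilin\'eaires. La forme locale est unique, et elle existe si et seulement si $\epsilon^m=1$. La p\'eriode globale s'exprime par des valeurs sp\'eciales de la fonction $L$ du produit triple.
\end{abstract}

\footnotetext[0]{2020 Mathematics Subject Classification: 22E45, 22E50, 11F70}

\section*{Introduction}

In \cite{c}, Clerc constructed covariant bi-differential operators for the degenerate principal series on the Grassmannian $Gr(m,2m,\mathbb R)$. They extend the Rankin-Cohen brackets, and each of them can be read as an \emph{invariant trilinear form} on three representations.

For $m=1$ these forms belong to a complete theory, which rests on two theorems. Let $\pi_1,\pi_2,\pi_3$ be generic irreducible representations of $GL(2)$ over a local field, with central characters of product $1$, and let $\epsilon=\epsilon(\frac12,\pi_1\times\pi_2\times\pi_3)=\pm1$. By the work of Prasad \cite{p1,p2} and Loke \cite{lo}, there is at most one invariant form up to a scalar, and there is one exactly when $\epsilon=1$. Next let the $\pi_i$ be cuspidal automorphic. By Harris and Kudla \cite{hk}, the integral of a product of three cusp forms is a non zero trilinear form exactly when all the local signs are $+1$ and $L(\frac12,\pi_1\times\pi_2\times\pi_3)\neq0$. The purpose of this paper is to prove both theorems for every $m$.

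The representation $\pi$ of $GL(2)$ is replaced by the \emph{Speh representation} $S_m(\pi)$ of $GL(2m)$. If $\pi$ is a principal series, $S_m(\pi)$ is a degenerate principal series on $Gr(m,2m)$. If $\pi$ is a discrete series of $GL(2,\mathbb R)$, it is a unitary submodule of such a series at a point of reducibility. The local result (Theorem \ref{local}) is
\[
\dim\Hom_{GL(2m)}\big(S_m(\pi_1)\otimes S_m(\pi_2)\otimes S_m(\pi_3),\mathbb C\big)=\frac{1+\epsilon^m}{2}\ .
\]
It holds over every local field of characteristic $0$, for all tempered $\pi_i$ and for all local components of cusp forms. Thus multiplicity one persists, although the diagonal in $GL(2m)^3$ is not spherical for $m\geq2$. For even $m$ the sign obstruction disappears. In particular, real discrete series with \emph{balanced} weights, which have no invariant form on $GL(2)$, acquire one on $GL(4),GL(8),\dots$

Over a number field, $S_m(\pi)$ lies in the residual spectrum. The integral $\mathcal P_m$ of a product of three such automorphic forms converges. The global result (Theorem \ref{global}) has the shape
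\[
\mathcal P_m=\frac{\zeta(m-1)\zeta(m)}{\zeta(2m)}\,L\Big(\frac m2,\pi_1\times\pi_2\times\pi_3\Big)\times\big(\text{local integrals of }\mathcal P_{m-2}\big)\ .
\]
Hence $\mathcal P_m\neq0$ for all even $m$, whereas for odd $m$ the criterion of Harris and Kudla holds unchanged (Theorem \ref{nonvan}).

Both proofs proceed from $m-2$ to $m$. On restriction to the \emph{mirabolic subgroup}, a trilinear form is spread over the triples of frequencies with $x_1+x_2+x_3=0$. Collinear triples do not contribute. A triple which spans a plane forces two successive derivatives on each factor, and this gives uniqueness. Reversing the procedure yields a mirabolic-invariant integral. The delicate point is its invariance under the full group. For discrete series this is obtained globally, from the equidistribution of mirabolic orbits.

The closest earlier results concern the case where one $\pi_i$ is a principal series. Invariant forms are then given by the Rankin-Selberg integrals of Lapid and Mao \cite{lm} over $p$-adic fields, and by determinantal kernels over $\mathbb R$, in the line of \cite{co,c,bck}. Both are used in section 5. The use of the mirabolic subgroup goes back to Bernstein \cite{be}, and the passage from global to local follows Prasad \cite{p2}. The unramified computation is akin to Garrett's \cite{ga}. For Eulerian integrals which combine Speh representations with cusp forms and Eisenstein series, see \cite{gi,loh}.
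\bigskip

\centerline{\bf Contents of the paper}
\medskip

{\bf 1.} The Speh representations and their derivatives
\medskip

{\bf 2.} Trilinear forms invariant under the mirabolic subgroup
\medskip

{\bf 3.} A local integral
\medskip

{\bf 4.} The triple period of residual forms
\medskip

{\bf 5.} Construction of the invariant trilinear forms
\medskip

{\bf 6.} The real case and some open problems

\section{The Speh representations and their derivatives}

Let $F$ be a local field of characteristic $0$, $\psi$ a non trivial additive character, $G_n=GL(n,F)$ and $\nu=|\det|$. Representations are smooth. In the archimedean case they are Casselman-Wallach representations, and multilinear forms are assumed continuous. Normalized parabolic induction is denoted by $\times$.

Let $\pi$ be an irreducible unitary generic representation of $G_2$. Put $\lambda(\pi)=0$ if $\pi$ is tempered, and $\lambda(\pi)=\lambda\in(0,\frac12)$ if $\pi$ is a unitary twist of $|\cdot|^\lambda\times|\cdot|^{-\lambda}$. Throughout, $n=2m$. The representation $S_m(\pi)$ is the Langlands quotient of
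\[
\pi\nu^{\frac{m-1}2}\times\pi\nu^{\frac{m-3}2}\times\dots\times\pi\nu^{-\frac{m-1}2}\ ,
\]
and $S_0(\pi)=\mathbb C$. For two characters $\chi,\chi'$ of $F^*$, let $I(\chi,\chi')=(\chi\circ\det_m)\times(\chi'\circ\det_m)$. If $\pi=\chi\times\chi'$, then $S_m(\pi)=I(\chi,\chi')$. If $F=\mathbb R$ and $\pi\subset\chi\times\chi'$ is a discrete series of weight $l$, then $S_m(\pi)\subset I(\chi,\chi')$. In the noncompact picture on $\Mat(m,\mathbb R)$, it is the image of the intertwining operator $\det(\partial/\partial x)^{l-1}$ (see \cite{ss,gss}).

Let $e_1,\dots,e_n$ be the basis of $F^n$, and embed $G_{n-j}$ in the lower right corner of $G_n$. Let $U_j$ be the group of upper unipotent matrices whose off-diagonal entries lie in row $j$. The \emph{mirabolic subgroup} is the stabilizer $Q=G_{n-1}U_1$ of $e_1$. The characters of $U_1$ are
\[
\psi_x(u)=\psi\Big(\sum_{j\geq2}u_{1j}x_j\Big),\qquad x\in F^{n-1}=\langle e_2,\dots,e_n\rangle\ .
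\]
Let $P_j$ be the stabilizer of $\langle e_1,\dots,e_j\rangle$, $N_j$ its unipotent radical, and $d_j(t)=\diag(t\mathbf 1_j,\mathbf 1_{n-j})$. Put $U^\circ=U_1\cap N_2$, so that $N_2=U^\circ U_2$.

The embedding of $S_m(\pi)$ in $\pi\nu^{-\frac{m-1}2}\times S_{m-1}(\pi)\nu^{\frac12}$ gives a $P_2$-equivariant surjection
\begin{equation}\label{jac}
S_m(\pi)\longrightarrow\pi\nu^{\frac{m-1}2}\otimes S_{m-1}(\pi)\nu^{-\frac12}\ .
\end{equation}
Compose it with the Whittaker functional of $\pi$ to get
\[
\mathsf D:S_m(\pi)\longrightarrow S_{m-1}(\pi)\nu^{-\frac12}\ .
\]
This map is $G_{n-2}$-equivariant and $U_2$-invariant, and it transforms under $U_1$ by $\psi_{e_2}$.

\begin{proposition}\label{der}
Any linear form on $S_m(\pi)$ which transforms under $U_1$ by $\psi_{e_2}$ factors through $\mathsf D$.
\end{proposition}

\begin{proof}
The representation has depth $2$, so that its space of $(U_1,\psi_{e_2})$-coinvariants is its highest derivative, up to a twist. This is an irreducible representation of $G_{n-2}$, by \cite{z} Theorem 8.1 in the $p$-adic case and by \cite{ags} Theorem A (3), (6) in the archimedean case. Hence $\mathsf D$ induces an isomorphism on it.
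\end{proof}

\begin{lemma}\label{quad}
Let $\mu$ be a $U^\circ$-invariant linear form on $S_m(\pi)$.

$i)$ If $F$ is $p$-adic, then $\mu\circ(a-1)(b-1)=0$ for $a\in U_1$ and $b\in U_2$.

$ii)$ If $F$ is archimedean, then $\mu\circ E_{12}E_{2l}=\mu\circ E_{2l}E_{12}=0$ for $l\geq3$. For $F=\mathbb C$, the matrix units $E_{ij}$ are all taken in one of the two factors of the complexified Lie algebra.
\end{lemma}

\begin{proof}
$i)$ The groups $U_1/U^\circ\simeq F$ and $U_2$ commute on the space $M$ of $U^\circ$-coinvariants. By Proposition \ref{der}, $b-1$ kills the twisted coinvariants of $M$ for each non trivial character of $F$. By exactness, $(b-1)M$ has no such coinvariants, so that $F$ acts trivially on it.

$ii)$ It is enough to work in $I(\chi,\chi')$. Realize it on functions of a matrix $X\in\Mat(n\times m,F)$ of rank $m$ such that
\begin{equation}\label{homog}
f(Xa)=(\chi'/\chi)(\det a)\,|\det a|^{-m}f(X),\qquad a\in G_m\ .
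\end{equation}
Then $E_{ij}$ acts by $-\sum_aX_{ja}\partial_{ia}$ plus a multiple of $\delta_{ij}$, and $\sum_jX_{ja}\partial_{jb}$ acts by a multiple of $\delta_{ab}$. Modulo multiples of $E_{1l}$,
\[
\sum_jE_{1j}E_{jl}\equiv\sum_{a,b}X_{lb}\,\partial_{1a}\sum_jX_{ja}\partial_{jb}\equiv0\ .
\]
Finally $\mu$ kills $E_{1l}=[E_{12},E_{2l}]$ and all the terms with $j\neq2$.
\end{proof}

From now on, $\pi_1,\pi_2,\pi_3$ are unitary and generic, their central characters have product $1$, and
\begin{equation}\label{hyp}
\lambda(\pi_i)<\tfrac13,\qquad i=1,2,3\ .
\end{equation}
Let $W_m=S_m(\pi_1)\otimes S_m(\pi_2)\otimes S_m(\pi_3)$ and $\mathcal T_m=\Hom_{G_n}(W_m,\mathbb C)$. The center of $G_n$ acts trivially on $W_m$.

\begin{lemma}\label{expo}
Let $\ell\neq0$ be a linear form on $W_m$ which transforms under $d_j(t)$ by $|t|^c$ (for $t>0$ if $F$ is archimedean). Suppose that in each of the three variables it is $N_j$-invariant ($p$-adic case), or killed by a power of the Lie algebra $\mathfrak n_j$ (archimedean case). Then $c>\frac{3m}2-1$ if $j=1$, and $c\geq3(m-1)$ if $j=2$.
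\end{lemma}

\begin{proof}
In the archimedean case, compose $\ell$ with a monomial in $\mathfrak n_j^{\oplus3}$ of maximal degree which does not kill it. This can only lower $c$. So it may be assumed that $\ell$ factors through the three Jacquet modules.

The real exponents of a Langlands quotient are dominated by its Langlands parameter (\cite{bw}, Chapters IV and XI). For $S_m(\pi)$ the two smallest entries of this parameter are $-\frac{m-1}2\mp\lambda(\pi)$. After adding the exponent $j(n-j)/2$ of $\delta_{P_j}^{1/2}$, the exponents of $d_j$ on the Jacquet module are at least $\frac m2-\lambda(\pi)$ for $j=1$, and at least $m-1$ for $j=2$. Sum over the three factors.
\end{proof}

\section{Trilinear forms invariant under the mirabolic subgroup}

A form of Frobenius descent will be used repeatedly. Let $J$ be a linear algebraic group over $F$ acting on a vector space $A$ with dual $\widehat A$, and let $W$ be a smooth representation of $J\ltimes A$ (of moderate growth if $F$ is archimedean). A function $f\in C_c^\infty(\widehat A)$ acts on $W$ through its Fourier transform, normalized so as to act by $f(x)$ on the character $\psi_x$. Let $\ell$ be a linear form on $W$ which transforms under $J$ by a character $\chi$. For $v\in W$, consider the distribution $T_v(f)=\ell(f\cdot v)$. Say that $\ell$ \emph{vanishes on} an open subset of $\widehat A$ if all the $T_v$ do.

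\begin{lemma}\label{desc} {\ }

$i)$ If the orbit $Jx$ is open, then $T_v$ is a smooth function on it. The formula $\ell_x(v)=T_v(x)$ defines a linear form which transforms under $A$ by $\psi_x$, and under the stabilizer $J_x$ by $\chi\,|\det_{\widehat A}|^{-1}$. It is zero if and only if $\ell$ vanishes on $Jx$.

$ii)$ If $\ell$ vanishes outside a subspace $Z\subset\widehat A$, then $\ell$ is invariant under $Z^\perp\subset A$ ($p$-adic case), or killed by a power of its Lie algebra (archimedean case).
\end{lemma}

\begin{proof}
For $a\in A$ and $g\in J$,
\[
T_{av}(x)=\psi_x(a)T_v(x),\qquad T_{gv}(gx)=\chi(g)\,|{\det}_{\widehat A}\,g|^{-1}T_v(x)\ .
\]
In the $p$-adic case $v$ is fixed by an open subgroup, and both statements follow. In the archimedean case the $T_v$ have order bounded independently of $v$, and depend continuously on $v$. By the second relation, the same is true of all their derivatives on $Jx$. The Sobolev lemma gives $i)$. For $ii)$, a distribution of bounded order supported on $Z$ is killed by a fixed power of the ideal of $Z$, and the vectors $f\cdot v$ span a dense subspace.
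\end{proof}

Let $m\geq2$ and $E=\langle e_2,e_3\rangle$. Let $\gamma\in SL(E)\subset G_{n-1}$ be the element of order $3$ with $\gamma e_2=e_3$ and $\gamma e_3=-e_2-e_3$. Put
\[
\gamma_i=\gamma^{i-1},\qquad x_i=\gamma_ie_2,\qquad\text{so that}\quad x_1+x_2+x_3=0\ .
\]
Let $\Omega$ be the set of pairs of independent vectors in $F^{n-1}$. It is the $G_{n-1}$-orbit of $(x_1,x_2)$, and the stabilizer is $G_{n-3}N'$, where
\[
N'=\big\{\mathbf 1+Z,\ Z\in\Hom(\langle e_4,\dots,e_n\rangle,E)\big\}\ .
\]
Write $\gamma_i^{-1}(\mathbf 1+Z)\gamma_i\in U_2\,u_i$ with $u_i\in U_3$. As $1+\gamma+\gamma^2=0$ on $E$, the map $Z\mapsto(u_1,u_2,u_3)$ is an isomorphism
\begin{equation}\label{Nprime}
N'\simeq\{(u_1,u_2,u_3)\in U_3^3,\ u_1+u_2+u_3=0\}\ .
\end{equation}
Let $U_1\times U_1$ act on the first two factors of $W_m$.

\begin{proposition}\label{inj}
Let $m\geq2$. A $Q$-invariant linear form on $W_m$ which vanishes on $\Omega$ is zero. Moreover there is an injective map
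\[
\Hom_Q(W_m,\mathbb C)\longrightarrow\mathcal T_{m-2}\ .
\]
\end{proposition}

\begin{proof}
Suppose that $\ell$ is $Q$-invariant and vanishes on $\Omega$. Apply Lemma \ref{desc} to $U_1$ acting on the first factor, at the point $e_2$. The resulting form $\ell_{e_2}$ is invariant under the diagonal action of $U_1U_2$. It transforms under $d_2(t)=t\diag(\mathbf 1_2,t^{-1}\mathbf 1_{n-2})$ by $|t|^{n-2}$. It factors through $\mathsf D$ in the first variable. For the action of $U_1$ on the second factor, it vanishes outside the line $Fe_2$.

Assume that $\ell_{e_2}\neq0$. In the $p$-adic case let $\mu=\ell_{e_2}$. In the archimedean case let $\mu\neq0$ be obtained by composing $\ell_{e_2}$, in the second variable, with a monomial of maximal degree in the Lie algebra of $U^\circ$. As $U^\circ$ is central in $U_1U_2$, the form $\mu$ is still invariant under $U_1U_2$. It is $U^\circ$-invariant in the first two variables, hence in the third.

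The claim is that $\mu$ is $U_2$-invariant in each variable. Indicate the variable by a superscript. In the archimedean case,
\[
\mu\circ\big(E_{12}^{(2)}+E_{12}^{(3)}\big)=c_0\,\mu\quad(c_0\neq0),\qquad\mu\circ E_{2l}^{(2)}=-\mu\circ E_{2l}^{(3)}\ ,
\]
so that, by Lemma \ref{quad},
\[
c_0\,\mu\circ E_{2l}^{(2)}=\mu\circ E_{12}^{(2)}E_{2l}^{(2)}-\mu\circ E_{2l}^{(3)}E_{12}^{(3)}=0\ .
\]
In the $p$-adic case, for $b\in U_2$, the form $\mu\circ(b-1)^{(2)}=\mu\circ(b^{-1}-1)^{(3)}$ is $U_1$-invariant in the second and in the third variable, by Lemma \ref{quad}. It also transforms by $\psi_{e_2}^{-1}$ under the diagonal action of $U_1$ on these two variables. So it is zero, and the claim is proved.

Now Lemma \ref{expo} gives $n-2\geq3(m-1)$, which is false. Hence $\ell_{e_2}=0$, that is, $\ell$ vanishes outside $0$ for the action of $U_1$ on the first factor. The hypothesis on $\ell$ is symmetric in the three factors, because the three frequencies have sum $0$. So the same conclusion holds in each variable. Since $\ell$ is invariant under $d_1(t)$, Lemma \ref{desc} $ii)$ and Lemma \ref{expo} give $\ell=0$.

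For the second statement, let $\ell$ be any $Q$-invariant form. Its descent $\ell_{(x_1,x_2)}$ determines it, and transforms by $\psi_{x_i}$ in the $i$-th variable. By Proposition \ref{der},
\[
\ell_{(x_1,x_2)}(v_1,v_2,v_3)=\ell'(\mathsf D\gamma_1^{-1}v_1,\mathsf D\gamma_2^{-1}v_2,\mathsf D\gamma_3^{-1}v_3)
\]
for a form $\ell'$ on $W_{m-1}$. It is invariant under the group \eqref{Nprime}, so that the actions of $U_3$ on the three factors have the same effect on it. Under $G_{n-3}$ it transforms by $\nu^{-2+\frac32}=\nu^{-\frac12}$.

Apply Lemma \ref{desc} to $U_3$ acting on the first factor, at the point $e_4$. The form $\ell'_{e_4}$ transforms by $\psi_{e_4}$ in all three variables, hence comes from a form $\ell''$ on $W_{m-2}$. Under $G_{n-4}$, $\ell''$ transforms by $\nu^{-\frac12-1+\frac32}=1$, so that $\ell''\in\mathcal T_{m-2}$.

If $\ell''=0$, then $\ell'$ vanishes outside $0$ in each variable. It transforms under $d_1(t)\in G_{n-2}$ by $|t|^{m-\frac32}$. As $m-\frac32\leq\frac{3(m-1)}2-1$, Lemma \ref{expo} for $W_{m-1}$ gives $\ell'=0$.
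\end{proof}

Now $\mathcal T_0=\mathbb C$, and $\dim\mathcal T_1\leq\frac{1+\epsilon}2$ by \cite{p1,p2,lo}. By induction, for $m\geq2$,
\begin{equation}\label{upper}
\dim\mathcal T_m\leq\dim\Hom_Q(W_m,\mathbb C)\leq\frac{1+\epsilon^m}2\ .
\end{equation}

\section{A local integral}

Let $\Lambda=\mathsf D\circ\mathsf D:S_m(\pi)\rightarrow S_{m-2}(\pi)\nu^{-1}$. The group $N=N'U_4$ is the unipotent radical of the parabolic subgroup of type $(2,1,n-4)$ of $G_{n-1}$. Let $\delta$ be its modulus character and $R=G_{n-4}N$. For $\ell\in\mathcal T_{m-2}$, consider
\begin{equation}\label{L}
\mathcal L(v_1,v_2,v_3)=\int_{R\backslash G_{n-1}}\ell\big(\Lambda\gamma_1^{-1}gv_1,\Lambda\gamma_2^{-1}gv_2,\Lambda\gamma_3^{-1}gv_3\big)\,dg\ .
\end{equation}
The integrand is left $N$-invariant by \eqref{Nprime}, and transforms under $G_{n-4}$ by $\nu^{-3}=\delta$. So the integral makes sense. Use the Iwasawa coordinates $g=\mathbf m(h,t)\kappa$, where $\kappa$ is in the maximal compact subgroup and
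\[
\mathbf m(h,t)=\diag\big(1,h^{-1},(t\det h)^{-1},\mathbf 1_{n-4}\big),\qquad h\in GL(E),\ t\in F^*\ .
\]
Put
\[
\sigma=|\det h|^2|t|,\qquad y_i=\Vert hx_i\Vert\ .
\]
Then $\delta(\mathbf m(h,t))^{-1}=\sigma^{2m-\frac92}|t|^{-\frac32}$. At least two of the $y_i$ are comparable to $\Vert h\Vert$, and
\begin{equation}\label{yy}
y_iy_j\gg|\det h|\quad(i\neq j),\qquad y_1y_2y_3\gg|\det h|\,\Vert h\Vert\ .
\end{equation}
Modulo $U_2$ on the left and a compact group on the right, $\gamma_i^{-1}\mathbf m(h,t)$ is a diagonal matrix $\diag(1,t_2,t_3,t_4,\mathbf 1)$ with $|1/t_2|=y_i$ and $|t_3/t_4|=y_i|t|$. By \eqref{jac}, used twice, $\Lambda$ evaluated there is $|t_2|^{\frac{m-1}2}|t_3t_4|^{\frac{m-3}2}$ times a vector-valued Whittaker function of $\pi_i\otimes\pi_i$. Let $\theta>\max\lambda(\pi_i)$. The usual bound for Whittaker functions of $G_2$ gives, for each seminorm,
\begin{equation}\label{gauge}
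\big|\Lambda\gamma_i^{-1}\mathbf m(h,t)\kappa v\big|\ll|t|^{\frac12}\sigma^{-\frac{m-3}2}\cdot y_i^{-2\theta}|t|^{-\theta}\,w(y_i)\,w(y_i|t|)\ .
\end{equation}
Here $w$ is the characteristic function of an interval $[0,c]$ in the $p$-adic case, and $w(y)=(1+y)^{-B}$, with $B$ arbitrary, in the archimedean case. The bound is continuous in $v$. The product of $\delta^{-1}$ with the cube of $|t|^{\frac12}\sigma^{-\frac{m-3}2}$ is $\sigma^{\frac m2}$.

\begin{lemma}\label{conv}
The integral, for Haar measures on $GL(E)\times F^*$,
\[
\iint|\det h|^a\,|t|^b\,\Vert h\Vert^{-c}\,w(\Vert h\Vert)\,w(\Vert h\Vert|t|)\,dh\,d^*t
\]
converges if $a>1$, $b>0$ and $2a-b-c>0$. Its adelic analogue converges if $a>2$, $b>1$ and $2a-b-c>1$.
\end{lemma}

\begin{proof}
Integrate in $t$, then write $h$ as a scalar times a matrix of norm $1$. For $F$ $p$-adic and $w=\mathbf 1_{[0,1]}$, the value is $\zeta_F(a)\zeta_F(a-1)\zeta_F(b)\zeta_F(2a-b-c)/\zeta_F(2a)$.
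\end{proof}

\begin{proposition}\label{Lnonzero}
The integral \eqref{L} converges absolutely and defines a $Q$-invariant form on $W_m$. It is non zero if $\ell\neq0$.
\end{proposition}

\begin{proof}
Choose $\theta<\frac13$. By \eqref{yy} and \eqref{gauge}, Lemma \ref{conv} applies with
\begin{equation}\label{abc}
a=m-2\theta,\qquad b=\tfrac m2-3\theta,\qquad c=2\theta\ .
\end{equation}
The invariance under $G_{n-1}$ is clear, and that under $U_1$ comes from $x_1+x_2+x_3=0$. Letting $f\in C_c^\infty(\Omega)$ act on the vector multiplies the integrand by $f(g^{-1}x_1,g^{-1}x_2)$. So the first descent in Proposition \ref{inj} restricts the integration to $g\in G_{n-3}$. In the same way, the second one evaluates the integrand at $g=1$. Hence $\mathcal L$ is sent to a positive multiple of $\ell$.
\end{proof}

Now let $F$ be $p$-adic, with integers $\mathcal O$, uniformizer $\varpi$ and residue cardinality $q$. Let $\psi$ and the $\pi_i$ be unramified, and let the $v_i$ be spherical. Normalize the integrand of \eqref{L} to be $1$ at $g=1$, and give volume $1$ to the maximal compact subgroups. Let $Z(s)$ be the integral with the extra factor $\sigma^{s-\frac m2}$.

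\begin{proposition}\label{unram}
\[
Z(s)=\frac{\zeta_F(2s-1)\,\zeta_F(2s)}{\zeta_F(4s)}\,L(s,\pi_1\times\pi_2\times\pi_3)\ .
\]
\end{proposition}

\begin{proof}
After twisting by three unramified characters of product $1$, the Satake parameters $A_i$ lie in $SL(2,\mathbb C)$. Let $\chi^i_c$ be the trace of $A_i$ on the $c$-th symmetric power, with $\chi_c^i=0$ for $c<0$. Put $X=q^{-s}$ and $Y=X^2$. For a lattice $M=h^{-1}\mathcal O^2$ containing $\mathcal O^2$ with index $q^d$, let $\alpha_i$ be the largest integer with $x_i\in\varpi^{\alpha_i}M$. The formula for spherical Whittaker functions gives
\[
Z(s)=\sum_{M\supset\mathcal O^2}\ \sum_{e\in\mathbb Z}X^{2d+e}\prod_{i=1}^3\chi^i_{\alpha_i}\chi^i_{\alpha_i+e}\ .
\]
Write $M=\varpi^{-j}(\mathcal O^2+\varpi^{-r}\mathcal O\xi)$ with $j,r\geq0$ and $\xi\in\mathbb P^1(\mathcal O/\varpi^r)$. Then $d=2j+r$ and $\alpha_i=j+l_i$, where $l_i\leq r$ is the order of congruence of $\xi$ and $x_i$. As the $x_i$ are distinct in $\mathbb P^1(\mathbb F_q)$, at most one $l_i$ is non zero. The sum of $Y^r$ over the pairs $(r,\xi)$ is
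\[
\frac{1-2Y}{1-qY}\quad\text{if all }l_i=0,\qquad\frac{(1-Y)Y^l}{1-qY}\quad\text{if a given }l_i\text{ equals }l\geq1\ .
\]
Put $b=j+e$ and $\Xi_i(l)=\chi^i_{j+l}\chi^i_{b+l}$. Then $(1-qY)Z(s)$ is equal to
\[
\sum_{j,b\geq0}X^{3j+b}\Big((1-2Y)\prod_i\Xi_i(0)+(1-Y)\sum_i\sum_{l\geq1}Y^l\,\Xi_i(l)\prod_{i'\neq i}\Xi_{i'}(0)\Big)\ .
\]
By the Clebsch-Gordan rule, $\Xi_i(l)$ is the sum of the $\chi^i_c$ with $|j-b|\leq c\leq u+2l$ and $c\equiv u \pmod 2$, where $u=j+b$. Consider the coefficient of $\chi^1_{c_1}\chi^2_{c_2}\chi^3_{c_3}$, where the $c_i$ have the same parity and, say, $c_1\leq c_2\leq c_3$. A pair $(j,b)$ contributes only if $|j-b|\leq c_1$, $u\equiv c_1 \pmod 2$ and $u\geq c_2$. The bracket then gives $1+Y$ if $u\geq c_3$, and $Y^{(c_3-u)/2}$ otherwise. As $X^{3j+b}=Y^uX^{j-b}$, the coefficient is
\begin{equation}\label{coef}
X^{c_2+c_3-c_1}\,\frac{1+Y+\dots+Y^{c_1}}{1-Y}\ .
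\end{equation}

On the other hand, the $L$-factor is the graded character of the symmetric algebra of $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$. Its highest weight vectors are the covariants of a binary trilinear form, which are classically known \cite{lp}. They form a free module over the polynomial ring generated by the form (degree $1$, weight $(1,1,1)$), three Hessians (degree $2$, weights $(2,0,0)$, $(0,2,0)$, $(0,0,2)$) and the hyperdeterminant (degree $4$, weight $0$). A basis consists of $1$ and a covariant of degree $3$ and weight $(1,1,1)$. Counting monomials gives \eqref{coef} with denominator $1-Y^2$ instead of $1-Y$. Hence $(1-qY)Z(s)=(1+Y)L(s,\pi_1\times\pi_2\times\pi_3)$.
\end{proof}

\section{The triple period of residual forms}

In this section $k$ is a number field with adeles $\A$, and $\pi_1,\pi_2,\pi_3$ are unitary cuspidal representations of $G_2(\A)$ whose central characters have product $1$. Their local components satisfy $\lambda\leq\frac7{64}$ by \cite{bb}, so that one may take $\theta=\frac19$. For a group $J$, let $[J]=J(k)\backslash J(\A)^1$, with its invariant probability measure.

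By \cite{mw1}, $S_m(\pi)=\otimes_vS_m(\pi_v)$ occurs in the discrete spectrum of $G_n(\A)$. The constant term of $\varphi\in S_m(\pi)$ along $P_1$ vanishes, and the constant term along $P_2$ realizes \eqref{jac}. Let $\varphi_x$ be the $\psi_x$-Fourier coefficient of $\varphi$ along $U_1$. By Proposition \ref{der}, $\varphi_{e_2}$ is left $N_2(\A)$-invariant, so that it is the Whittaker coefficient of the constant term along $P_2$. Let $\varphi^\natural$ be the $\psi_{e_4}$-coefficient of $\varphi_{e_2}$ along $U_3$. The restriction of $\nu\varphi^\natural$ to $G_{n-4}(\A)$ is an element $\Lambda\varphi$ of $S_{m-2}(\pi)$. Put
\[
\mathcal P_m(\varphi_1,\varphi_2,\varphi_3)=\int_{[G_n]}\varphi_1\varphi_2\varphi_3,\qquad\varphi_i\in S_m(\pi_i)\ ,
\]
and let $\mathcal P_0$ be the product of three scalars. Let $S$ be a finite set of places which contains the archimedean places and some finite place $v_0$, and outside which $\psi$ and the $\pi_i$ are unramified.

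\begin{theorem}\label{global}
Let $m\geq2$. The integral $\mathcal P_m$ converges absolutely. If the $\varphi_i$ are spherical outside $S$, then
\begin{multline}\label{formula}
\mathcal P_m(\varphi_1,\varphi_2,\varphi_3)=C\,\frac{\zeta^S(m-1)\,\zeta^S(m)}{\zeta^S(2m)}\,L^S\Big(\frac m2,\pi_1\times\pi_2\times\pi_3\Big)\\
\times\int_{R(k_S)\backslash G_{n-1}(k_S)}\mathcal P_{m-2}\big(\Lambda\gamma_1^{-1}g\varphi_1,\Lambda\gamma_2^{-1}g\varphi_2,\Lambda\gamma_3^{-1}g\varphi_3\big)\,dg\ .
\end{multline}
The constant $C>0$ depends only on $k,m,S$ and the measures. For $m=2$, $\zeta^S(1)$ stands for the residue, and the $L$-function is holomorphic at $1$.
\end{theorem}

The proof needs some estimates and two lemmas. On a Siegel set of $G_n(\A)^1$, let $a_1\gg\dots\gg a_n$ be the modules of the diagonal entries, and put
\[
\alpha=\max_j\,a_1\cdots a_j,\qquad H=\prod_{i=1}^{m-1}a_1\cdots a_{2i},\qquad\rho=\prod_{i=1}^m\frac{a_{2i-1}}{a_{2i}}\ .
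\]
The invariant measure has density $H^{-4}\rho^{-1}$. The only cuspidal exponent of $S_m(\pi)$ is $H$, along the parabolic subgroup of type $(2,\dots,2)$. By \cite{mw2} Lemma I.4.1, for all $\varepsilon,B>0$,
\begin{equation}\label{growth}
|\varphi|\ll H^{1+\varepsilon}\rho^{-B}\ .
\end{equation}
By the Casselman-Wallach theorem, this holds for smooth vectors and continuously in $\varphi$. So $\varphi\in L^b$ for $b<4$, and $\mathcal P_m$ is a continuous invariant form.

Up to a bounded error, $\log(a_1\cdots a_j)$ is a concave function of $j$ which vanishes at both ends. It follows that $\alpha\ll\rho H^{2/m}$ and $\alpha^{n/2}\ll\prod_ja_1\cdots a_j$. The second inequality holds in any dimension. Therefore
\begin{equation}\label{integr}
\int_{[G_n]}|\varphi|^b\alpha<\infty\quad\Big(b<4-\frac2m\Big),\qquad\int_{[G_r]}\alpha^a<\infty\quad(a<r)\ .
\end{equation}

Call a triple \emph{special} if $\varphi_1=f_1\cdot\varphi_1'$ and $\varphi_2=f_2\cdot\varphi_2'$, where $f_1,f_2\in C_c^\infty(k_{v_0}^{n-1})$ act through $U_1(k_{v_0})$ and $\Supp f_1\times\Supp f_2\subset\Omega$. Both sides of \eqref{formula} are $Q(k_{v_0})$-invariant. By Proposition \ref{inj}, it is enough to prove the formula for special triples, and such a triple is now fixed.

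Let $\eta\geq0$ in $C_c^\infty(G_n(\A))$ have integral $1$. Assume that its finite part is a multiple of the characteristic function of a compact open subgroup which fixes the $\varphi_i$ and is maximal outside $S$. Then
\begin{equation}\label{special}
\varphi_{1,x}\,\varphi_{2,x'}=0\quad\text{on }Q(\A)\Supp\eta,\quad\text{if }x,x'\text{ are collinear}.
\end{equation}
For $\tau>0$, let $z_\tau$ be the positive real scalar in $G_{n-1}(\A)$ with $|\det z_\tau|=\tau$. Put $\Phi=\varphi_1\varphi_2\varphi_3$ and
\[
I(\tau)=\int\eta(g)\int_{[Q]}\Phi(qz_\tau g)\,dq\,dg\ .
\]

\begin{lemma}\label{equi}
The integral $I(\tau)$ converges absolutely, and it tends to $\mathcal P_m(\varphi_1,\varphi_2,\varphi_3)$ as $\tau\rightarrow\infty$.
\end{lemma}

\begin{proof}
Let $T=\tau^{1/n}$. Then $I(\tau)=\int_{[G_n]}\Phi\,\Theta_\tau$, where
\[
\Theta_\tau(g)=T^{-n}\sum_{\xi\in k^n\smallsetminus0}\widetilde\eta(g^{-1}\xi/T)
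\]
and $\widetilde\eta$ is a fixed smooth function with compact support on the space $G_n(\A)e_1$ of primitive vectors. For $T\geq1$, counting lattice points gives $\Theta_\tau\ll\prod_j(T^{-1}+a_j)\ll\alpha$. By Poisson summation and M\"obius inversion, $\Theta_\tau$ tends pointwise to a constant. The constant is $1$, because $\Theta_\tau$ has mean $1$. For $m\geq3$, \eqref{integr} with $b=3$ allows dominated convergence.

For $m=2$, split the sum. If some $\xi\notin\langle e_1,e_2\rangle$ contributes, then $Ta_3\gg1$. So the total contribution of these $\xi$ is $\ll a_1a_2a_3^2\ll\rho$, and $|\Phi|\rho$ is integrable.

Suppose that some $\xi\in\langle e_1,e_2\rangle$ contributes. Then, up to the center, a left translate of $g$ by $P_2(k)$ lies in $Q(\A)\Supp\eta$. The constant term of $\varphi_i$ along $P_2$ is $\sum_{x\in k^*e_2}\varphi_{i,x}$. By \eqref{special}, it vanishes at $g$ for $i=1$ or for $i=2$. For this $i$, \cite{mw2} Lemma I.2.10 gives $|\varphi_i(g)|\ll(a_2/a_3)^{-B}\Vert g\Vert^{c}$, with $c$ independent of $B$. Together with \eqref{growth}, this shows that $\Phi$ is rapidly decreasing on the set of such $g$. Dominated convergence applies again.
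\end{proof}

The next step is to unfold $I(\tau)$. Below, functions of $z\in G_{n-1}(\A)^1$ are evaluated at $zz_\tau g$, and the integration against $\eta(g)\,dg$ is understood. Put $\Gamma=G_{n-3}(k)N'(k)$ and
\[
\Psi(z)=\int_{[U_2\cap N']}(\varphi_{2,x_2}\,\varphi_{3,x_3})(uz)\,du\ .
\]
Consider the three expressions
\begin{align}
&\int_{[G_{n-1}]}\ \sum_{x\neq0}\varphi_{1,x}\,(\varphi_2\varphi_3)_{-x}\ ,\label{I1}\\
&\int_{\Gamma\backslash G_{n-1}(\A)^1}\varphi_{1,x_1}\,\Psi\ ,\label{I2}\\
&\int_{G_{n-4}(k)N(\A)\backslash G_{n-1}(\A)^1}\ \prod_{i=1}^3\varphi_i^\natural(\gamma_i^{-1}z)\,dz\ .\label{I3}
\end{align}
If they converge absolutely, they are all equal to $I(\tau)$. Indeed, \eqref{I1} is Parseval's formula on $[U_1]$. Unfold its sum to the term $x=x_1$. By \eqref{special},
\[
(\varphi_2\varphi_3)_{-x_1}=\sum_{x\notin kx_1}\varphi_{2,x}\,\varphi_{3,-x_1-x}\ ,
\]
and this may be averaged over $[U_2]$, since $\varphi_{1,x_1}$ is $U_2(\A)$-invariant. The average of the sum over $x_2+kx_1$ is the integral of $\Psi$ over the entry $u_{23}\in\A$. The other classes modulo $kx_1$ give its translates by $G_{n-2}(k)$. Unfolding them yields \eqref{I2}.

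Finally, expand $\varphi_{i,x_i}=\sum_{y\in k^{n-3}\smallsetminus0}\varphi_{i,x_i,y}$ in the variable $u_i$ of \eqref{Nprime}. The term $y=e_4$ is $\varphi_i^\natural(\gamma_i^{-1}z)$, and
\begin{equation}\label{Psi}
\Psi=\sum_{y\neq0}\varphi_{2,x_2,y}\,\varphi_{3,x_3,y}
\end{equation}
is a Fourier series in $u_1$. Integrating over $[N']$ leaves $\sum_y\prod_i\varphi_{i,x_i,y}$, which unfolds to \eqref{I3}. The partial average $\Psi$ is used because, for $m=3$, some cancellation has to be kept before taking absolute values.

\begin{lemma}\label{abs}
For $m\geq3$, the expressions \eqref{I1}, \eqref{I2} and \eqref{I3} converge absolutely. For $m=2$ they converge absolutely after integration against $\tau^{1-s}d^*\tau$, for all large $s$.
\end{lemma}

\begin{proof}
The bound \eqref{gauge} holds globally for $\varphi_i^\natural$, as a product over all places. Under translation by $z'\in G_{n-4}(\A)$ it acquires the factor $|\det z'|^{-1}$ and the majorant \eqref{growth} for $G_{n-4}$. Let $m\geq3$. Then \eqref{I3} converges by Lemma \ref{conv} and \eqref{abc}.

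For the other two, put
\[
p=\tfrac{13}5,\qquad p'=\tfrac{13}8,\qquad r=2p'=\tfrac{13}4\ ,
\]
so that $p$ and $p'$ are conjugate. By smoothness under $U_1(\A)$, $|\varphi_x(z)|$ is bounded by a finite sum of terms $w(z^{-1}x)\,|\widetilde\varphi_x(z)|$. Here $\widetilde\varphi$ is a derivative of $\varphi$, and $w(x)=\prod_vw_v(\Vert x\Vert_v)$. In the same way, $|\Psi|$ is bounded by a finite sum of terms $w(z^{-1}x_2)\,|\widetilde\Psi|$, where $\widetilde\Psi$ is formed with a derivative of $\varphi_2$.

The function $M(z)=\sum_{x\in k^{n-1}}w(z^{-1}x)$ satisfies $1\leq M\ll\alpha$. By \eqref{integr} and the bound for $\Theta_\tau$, on $[Q]\times\Supp\eta$ the function $M$ is in $L^a$ for $a<5$, and every $\varphi$ is in $L^b$ for $b<\frac{10}3$. As $\frac15+\frac{3p}{10}<1$ and $r<\frac{10}3$, H\"older's inequality gives
\begin{equation}\label{two}
\int_{[Q]}M\,|\varphi|^p<\infty,\qquad\int_{[Q]}|\varphi_2\varphi_3|^{p'}<\infty\ .
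\end{equation}
By the inequalities of H\"older and Hausdorff-Young on $[U_1]$,
\[
\sum_x|\varphi_{1,x}\,(\varphi_2\varphi_3)_{-x}|\leq\Vert(\varphi_{1,x})\Vert_{\ell^{p'}}\Vert\varphi_2\varphi_3\Vert_{L^{p'}}\ll M^{\frac1{p'}-\frac12}\,\Vert\widetilde\varphi_1\Vert_{L^2}\,\Vert\varphi_2\varphi_3\Vert_{L^{p'}}\ .
\]
Since $p(\frac1{p'}-\frac12)<1$, \eqref{two} shows that \eqref{I1} converges.

For \eqref{I2}, apply H\"older's inequality to $|\varphi_{1,x_1}|\,w(z^{-1}x_2)$ and $|\widetilde\Psi|$. The integral of the $p$-th power of the first function is at most
\[
\int_{[G_{n-1}]}M\sum_x|\varphi_{1,x}|^p\leq\int_{[Q]}M\,|\varphi_1|^p<\infty\ .
\]
For the second one, \eqref{Psi} and $p'\leq2$ give
\[
\int_{[N']}|\widetilde\Psi|^{p'}\leq\Big(\sum_y|\widetilde\varphi_{2,x_2,y}\,\varphi_{3,x_3,y}|^2\Big)^{p'/2}\leq\sum_y|\widetilde\varphi_{2,x_2,y}\,\varphi_{3,x_3,y}|^{p'}\ .
\]
Unfold the last sum, and use the coordinates $\mathbf m(h,t)z'\kappa$, with $z'\in G_{n-4}(\A)$ and $|\det z'|=\sigma$. The measure has density $|\det h|^{2n-3}|t|^{n-3}$. Each of the two factors is bounded by \eqref{gauge}, with $\sigma^{-\frac{m-1}2}$ in place of $\sigma^{-\frac{m-3}2}$. The integral over $[G_{n-4}]$ converges because $r<4$. By \eqref{yy}, what remains is the adelic integral of Lemma \ref{conv}, with $c=0$ and
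\begin{align*}
a&=2n-3-r(m-1)-r\theta=\tfrac{3m+1}4-\tfrac{13}{36}\ ,\\
b&=n-3-\tfrac r2(m-2)-r\theta=\tfrac{3m+2}8-\tfrac{13}{36}\ .
\end{align*}
For $m\geq3$ one has $a>2$, $b>1$ and $2a-b>1$. So \eqref{I2} converges.

Let $m=2$. The extra weight is $\sigma^{s-1}$, and Lemma \ref{conv} applies to \eqref{I3} for large $s$. Both \eqref{I1} and \eqref{I2} are dominated by the integral of $\sigma^{s-1}\prod_i|\varphi_{i,x_i}|$ over $\Gamma\backslash G_3(\A)$. Now $\varphi_{i,x_i}$ is a Whittaker function in one block and a cusp form in the other. So it is bounded by $w(hx_i)(1+y_i|t|)^{-B}$ times fixed powers of the global norms $y_i$, $|\det h|$ and $|t|$. Integrate over $t\in\A^*/k^*$, and use $|\det h|/\Vert h\Vert\ll y_i\ll\Vert h\Vert$. This leaves the integral over $GL(E,\A)$ of $|\det h|^{s-c}$ times a function of arbitrarily fast decay on matrices, with $c$ fixed. It converges for large $s$.
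\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $\mathcal L_S(g)$ be the last integral in \eqref{formula}, for the translates of the $\varphi_i$ by $g\in\Supp\eta$. It is a continuous function of $g$.

Let $m\geq3$. In \eqref{I3}, the integral over $[G_{n-4}]$ produces $\mathcal P_{m-2}$. What remains is, up to a positive constant, the adelic version of \eqref{L}. In particular it does not depend on $\tau$. By Proposition \ref{unram},
\[
I(\tau)=C\,Z^S(\tfrac m2)\int\eta(g)\,\mathcal L_S(g)\,dg\ ,
\]
where $Z^S=\prod_{v\notin S}Z_v$. Apply Lemma \ref{equi}, and let the archimedean part of $\eta$ tend to the Dirac mass.

Let $m=2$. For $\Re s$ large, the same computation gives
\[
\int_0^\infty I(\tau)\,\tau^{1-s}\,d^*\tau=C\,Z^S(s)\int\eta(g)\,\mathcal L_S(g,s)\,dg\ ,
\]
where $\mathcal L_S(g,s)$ has the extra factor $\sigma^{s-1}$. By Lemma \ref{conv}, $\mathcal L_S(g,s)$ is holomorphic in a neighborhood of $\Re s\geq1$. By \cite{ra}, the triple product $L$-function is a Rankin-Selberg $L$-function for $GL(2)\times GL(4)$, so that $Z^S$ is meromorphic.

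The integral over $\tau\leq1$ is entire. By Lemma \ref{equi}, the integral over $\tau\geq1$ is holomorphic for $\Re s>1$, and its product with $s-1$ tends to $\mathcal P_2(\varphi_1,\varphi_2,\varphi_3)$ as $s$ decreases to $1$. On the right hand side, $\zeta^S(2s-1)$ has a simple pole at $1$. By Propositions \ref{inj} and \ref{Lnonzero}, the last factor is non zero at $s=1$ for suitable special data. Hence $L^S$ has no pole at $1$, and \eqref{formula} follows as before.
\end{proof}

\begin{theorem}\label{nonvan}
If $m$ is even, then $\mathcal P_m\neq0$. If $m$ is odd, then $\mathcal P_m\neq0$ if and only if $\mathcal P_1\neq0$, that is, if and only if $L(\frac12,\pi_1\times\pi_2\times\pi_3)\neq0$ and $\epsilon_v=1$ at every place $v$.
\end{theorem}

\begin{proof}
The value $L^S(\frac m2)$ is not zero. For $m\geq3$ the Euler product converges absolutely. For $m=2$ use \cite{ra} and the non vanishing of Rankin-Selberg $L$-functions on $\Re s=1$ \cite{sh}. By \eqref{upper} and Proposition \ref{der}, $\mathcal P_{m-2}$ and $\Lambda$ are products of local factors. So the integral in \eqref{formula} is a product of integrals \eqref{L}. By Proposition \ref{Lnonzero}, $\mathcal P_m\neq0$ if and only if $\mathcal P_{m-2}\neq0$. The criterion for $\mathcal P_1$ is the theorem of \cite{hk}.
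\end{proof}

\section{Construction of the invariant trilinear forms}

Return to a local field $F$ of characteristic $0$.

\begin{theorem}\label{local}
Let $m\geq2$. Let $\pi_1,\pi_2,\pi_3$ be irreducible unitary generic representations of $GL(2,F)$ which satisfy \eqref{hyp}, and whose central characters have product $1$. Let $\epsilon=\epsilon(\frac12,\pi_1\times\pi_2\times\pi_3)$. Then
\[
\dim\Hom_{GL(2m,F)}\big(S_m(\pi_1)\otimes S_m(\pi_2)\otimes S_m(\pi_3),\mathbb C\big)=\frac{1+\epsilon^m}2\ .
\]
Every $Q$-invariant trilinear form is invariant under $GL(2m,F)$, and the integral \eqref{L} is an isomorphism of $\mathcal T_{m-2}$ onto $\mathcal T_m$.
\end{theorem}

In view of \eqref{upper} and of Propositions \ref{inj} and \ref{Lnonzero}, it remains to show that $\mathcal T_m\neq0$ when $\epsilon^m=1$. This is the content of the next two propositions.

\begin{proposition}\label{ps}
If $\pi_1=\chi_1\times\chi_1'$ is a principal series, then $\mathcal T_m\neq0$.
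\end{proposition}

\begin{proof}
Let $I_z=I(\chi_1|\cdot|^z,\chi_1'|\cdot|^{-z})$. It is enough to find a non zero meromorphic family of invariant forms on $I_z\otimes S_m(\pi_2)\otimes S_m(\pi_3)$, since its leading Laurent coefficient at $z=0$ lies in $\mathcal T_m$. For $F$ $p$-adic, such a family is given by the Rankin-Selberg integrals of \cite{lm} section 5.

Let $F$ be archimedean, and embed $S_m(\pi_i)$ in $I(\chi_i,\chi_i')$ as in section 1. Put $s_1=\chi_1'\chi_2\chi_3|\cdot|^{-\frac m2}$, and define the characters $s_2,s_3$ by permutation. In the model \eqref{homog}, the kernel
\[
K_s=s_1\big(\det(X_2,X_3)\big)\,s_2\big(\det(X_3,X_1)\big)\,s_3\big(\det(X_1,X_2)\big)
\]
defines an invariant form, by integration over $Gr(m,2m,F)^3$, when the exponents $z_i$ of the $s_i$ have large real parts. It has a meromorphic continuation in $(z_1,z_2,z_3)$. If $F=\mathbb C$, all the $\pi_i$ are principal series, and it suffices to take the leading coefficient along a generic line.

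Let $F=\mathbb R$. Then
\[
\det\Big(\frac\partial{\partial X_1},\frac\partial{\partial X_2}\Big)K_s=\prod_{j=0}^{m-1}(z_3+j)(z_1+z_2+z_3+m+j)\ \frac{K_s}{\det(X_1,X_2)}\ .
\]
Indeed, when $K_s$ is a polynomial and $X_3$ is fixed, it is a highest weight vector in the polynomials on $\Mat(2m,\mathbb R)$. Its weight has $m$ entries $z_1+z_2+z_3$ and $m$ entries $z_3$, so that the formula is Capelli's identity. The general case follows, as both sides divided by $K_s$ are polynomial in the $z_i$.

So the poles lie on the hyperplanes $z_i\in\mathbb Z$ and $z_1+z_2+z_3\in\mathbb Z$. The deformation $I_z$ moves $(z_1,z_2,z_3)$ in the direction $(-1,1,1)$, which is transverse to all of them. This gives a meromorphic family in $z$.

It remains to see that the family is not zero on the submodules. Fix the first point of the Grassmannian at infinity. On Schwartz functions $f_2,f_3$ on $\Mat(m,\mathbb R)$, the form is then given, up to sign, by the distribution $s_1(\det(x-y))$. By the functional equation of the zeta distributions (\cite{c} section 3), for generic $z$ its value is a non zero multiple of
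\[
\int\widehat f_2(\xi)\,\widehat f_3(-\xi)\,s_1(\det\xi)^{-1}|\det\xi|^{-m}\,d\xi\ .
\]
This is non zero for suitable $f_2,f_3$ whose Fourier transforms have compact support in the invertible matrices. Such functions are in the image of every power of $\det(\partial/\partial x)$, hence belong to $S_m(\pi_2)$ and $S_m(\pi_3)$.
\end{proof}

\begin{proposition}
If the three $\pi_i$ are discrete series and $\epsilon^m=1$, then $\mathcal T_m\neq0$.
\end{proposition}

\begin{proof}
After twisting by three unramified unitary characters of product $1$, the central characters have finite order. Choose a number field $k$ and a place $v$ with $k_v=F$. Extend the central characters to Hecke characters of product $1$. There exist cuspidal representations $\widetilde\pi_i$ with these central characters and with $\widetilde\pi_{i,v}=\pi_i$. This is standard: use a quaternion algebra ramified at $v$ and the Jacquet-Langlands correspondence.

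A non zero period $\mathcal P_m$ gives a non zero element of $\mathcal T_m$ by fixing the vectors away from $v$. For $m$ even, Theorem \ref{nonvan} ends the proof. For $m$ odd, $\epsilon=1$, and it is enough to arrange that $\mathcal P_1\neq0$. As in \cite{p2}, this is done by the argument of Burger and Sarnak \cite{bs}.

After reordering, $\pi_1^\vee$ occurs discretely in the Hilbert tensor product of $\pi_2$ and $\pi_3$. For $F=\mathbb R$ see \cite{re}. For $F$ $p$-adic, $\pi_1^\vee$ is a quotient of $\pi_2\otimes\pi_3$ by Prasad's theorem. If $\pi_1$ is supercuspidal, this quotient splits. If the three representations are twists of the Steinberg representation, use \cite{sv} Theorem 6.4.1.

Keep $\widetilde\pi_2$ and $\widetilde\pi_3$, and let $\mathcal H$ be the closed span in $L^2$ of the products $\varphi_2\varphi_3$. For $h\in G_2(F)$, and $g\in G_2(\A)$ with $g_v=1$, the matrix coefficient of $\varphi_2\cdot g\varphi_3$ at $h$ is
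\[
\int_{[PGL(2)]}\varphi_2(xh)\overline{\varphi_2(x)}\ \varphi_3(xgh)\overline{\varphi_3(xg)}\,dx\ .
\]
These $g$ act ergodically on $[PGL(2)]$, by weak approximation. By the mean ergodic theorem, convex combinations of these coefficients tend to $\langle h\varphi_2,\varphi_2\rangle\langle h\varphi_3,\varphi_3\rangle$, uniformly for $h$ in compact sets. So $\pi_2\otimes\pi_3$, and hence $\pi_1^\vee$, is weakly contained in $\mathcal H$.

The components at $v$ of the automorphic spectrum are one-dimensional or satisfy $\lambda\leq\frac7{64}$. For a fixed central character, a discrete series is isolated among these. Hence $\pi_1^\vee$ occurs discretely in $\mathcal H$, necessarily in the cuspidal part. So some cuspidal representation with component $\pi_1^\vee$ is not orthogonal to all the products $\varphi_2\varphi_3$. Take its complex conjugate for $\widetilde\pi_1$.
\end{proof}

\section{The real case and some open problems}

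Let $F=\mathbb R$. If the $\pi_i$ are unitary principal series, the $S_m(\pi_i)$ are the representations studied in \cite{c}, with parameters on the unitary axis. Theorem \ref{local} shows that the regularized kernel $K_s$ gives their only $GL(2m,\mathbb R)$-invariant trilinear form, with no exceptional parameter.

Let the $\pi_i$ be discrete series of weights $l_1\leq l_2\leq l_3$. Then $\epsilon=-1$ exactly when $l_3<l_1+l_2$. So the three Speh representations have a unique invariant form, except when $m$ is odd and $l_3<l_1+l_2$, in which case they have none. For $m=1$ the forms come from the Rankin-Cohen brackets. For even $m$ and $l_3<l_1+l_2$, the form is given explicitly by iterating \eqref{L}, but its invariance has been proved only by way of automorphic forms. It would be interesting to have a local proof, and to relate these forms to the residues of $K_s$ and to the operators of \cite{c}.

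Several questions are not settled here. When $m$ is odd and $\epsilon=-1$, the missing form should live on $GL(m,D)$, where $D$ is the quaternion division algebra, as it does for $m=1$. Condition \eqref{hyp} excludes the end of the complementary series, and may be unnecessary. Finally, the method does not determine the trilinear forms on three \emph{reducible} degenerate principal series, where the collinear frequencies can contribute.

\end{document}
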